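\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\one}{\mathbf{1}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf KOLMOGOROV BOUNDS FOR FUNCTIONALS OF INDEPENDENT\\[2pt]
RANDOM VARIABLES BY A MAXIMUM PRINCIPLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\small\noindent{\bf Abstract}: We give a short, self-contained proof of the Berry-Esseen bound of Lachi\`eze-Rey and Peccati for functionals of independent random variables, with the original constants and under the original hypotheses. Unlike the original proof and the later argument of Shao and Zhang, ours uses no solution of Stein's equation and has no Taylor remainder to estimate. Stein's identity is tested only on the functions $w\mapsto(w-s)_+$. Their convexity bounds the error in the identity, and an elementary maximum principle turns this into a bound on the Kolmogorov distance.}

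\section{Introduction}

\subsection{Overview}

Let $W=f(X_1,\dots,X_n)$ be a centred function of independent random variables, with variance $\sigma^2\in(0,\infty)$, and let $N$ be a standard Gaussian variable. This paper is about the {\it Kolmogorov distance}
\[
d_K(\sigma^{-1}W,N)=\sup_{s\in\R}\,\bigl|\P(\sigma^{-1}W\leqslant s)-\P(N\leqslant s)\bigr|.
\]
Chatterjee \cite{Cha08} controlled the corresponding Wasserstein distance through a random variable $T$, built from the changes in $f$ when coordinates are resampled. Lachi\`eze-Rey and Peccati introduced a companion variable $T'$. Their main result \cite[Theorem 4.2]{LP} bounds the Kolmogorov distance by
\begin{equation}\label{e:gamma}
\Gamma:=\frac{1}{\sigma^2}\sqrt{\var(\E(T|X))}+\frac{1}{\sigma^2}\sqrt{\var(\E(T'|X))}
\end{equation}
plus two moment terms. It has many applications in stochastic geometry (see e.g. \cite{LP,LSY}). Its proof rests on an approximate Taylor expansion for the solution $g_t$ of Stein's equation, in the spirit of \cite{ET,Sch}.

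\medskip

The simplest earlier approach that we know of is due to Shao and Zhang \cite{SZ19}. It was devised for exchangeable pairs, extended in \cite{Zha}, and carried over to the Poisson space in \cite{LPY} and to product spaces in \cite{Dob,SZ25}. It already shows that the moment terms are superfluous, and we claim no novelty for that fact. In the form written out in \cite[Section 4]{Zha}, it starts from a covariance identity and has three further steps:
\begin{itemize}
\item[(i)] solve Stein's equation, and show by Gaussian tail inequalities that $g_t'$ is bounded and that $wg_t(w)$ is bounded and increasing (this is usually quoted from \cite[Lemma 2.3]{CGS});
\item[(ii)] expand the increments of $g_t$ with an integral remainder, and split this remainder into parts coming from two monotone functions;
\item[(iii)] bound each part by distinguishing signs and symmetrising.
\end{itemize}

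\medskip

Our proof replaces these steps by two observations on the single function
\[
\varepsilon(s)=\E[W(W-s)_+]-\P(W>s),\qquad s\in\R,
\]
where we take $\sigma=1$. This is the error in Stein's identity $\E[Wh(W)]=\E h'(W)$ for $h(w)=(w-s)_+$. First, a convex function lies above its tangents. Inserted in a one-sided form of Chatterjee's covariance formula, this gives
\[
\E[\one_{\{W>s\}}(T-T'-1)]\leqslant\varepsilon(s)\leqslant\E[\one_{\{W>s\}}(T+T'-1)],
\]
with no remainder. Second, $d_K(W,N)\leqslant\sup\varepsilon-\inf\varepsilon$, by a maximum principle for the function $s\mapsto\E(W-s)_+^2-\E(N-s)_+^2$. The function $g_t$ never enters, and the only Gaussian computation is one integration by parts.

The outcome is Theorem \ref{t:main}, which contains both inequalities of \cite[Theorem 4.2]{LP}. Its proof quotes no result from the literature. The ideas taken from earlier work are identified in Remarks \ref{r:credit} and \ref{r:zero}.

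\subsection{Plan}

Section 2 establishes the covariance formula, and Section 3 the maximum principle. The two are combined in Section 4.

\medskip

Throughout, $[n]=\{1,\dots,n\}$, $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

\section{Decomposing covariances}

\subsection{Difference operators}\label{ss:diff}

Let $X=(X_1,\dots,X_n)$ have independent coordinates in a measurable space $E$, and let $X'$ be an independent copy of $X$. Fix a measurable $f:E^n\to\R$ such that $W=f(X)$ satisfies $\E W=0$ and $\E W^2<\infty$. For $A\subseteq[n]$, the vector $X^A$ has coordinates $X_i'$ for $i\in A$ and $X_i$ for $i\notin A$. For $j\notin A$, set
\[
W_j=f(X^{\{j\}}),\qquad D_j=W-W_j,\qquad D_{A,j}=f(X^A)-f(X^{A\cup\{j\}}).
\]
In the notation of \cite{LP}, $D_j=\Delta_jf(X,X')$ and $D_{A,j}=\Delta_jf(X^A,X')$. We write $\sum_{A,j}$ for a sum over all $A\subsetneq[n]$ and $j\notin A$, and use the weights
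\[
\kappa_{n,A}=\frac{1}{\binom{n}{|A|}(n-|A|)}=\frac{|A|!\,(n-|A|-1)!}{n!}.
\]

For $j\notin A$, the weight $\kappa_{n,A}$ is the proportion of orderings of $[n]$ in which the set of predecessors of $j$ is $A$. Each ordering gives a way of turning $X$ into $X'$ one coordinate at a time, and hence a telescoping sum for $f(X)-f(X')$. Averaging over orderings, we get
\begin{equation}\label{e:tele}
f(X)-f(X')=\sum_{A,j}\kappa_{n,A}D_{A,j},\qquad\text{and}\qquad\sum_{A:\,j\notin A}\kappa_{n,A}=1\ \text{ for each }j.
\end{equation}

\subsection{A one-sided covariance formula}

\begin{lemma}\label{l:cov}
For every Lipschitz function $h:\R\to\R$,
\begin{align}
\E[Wh(W)]&=\sum_{A,j}\kappa_{n,A}\,\E\bigl[(h(W)-h(W_j))\,(D_{A,j})_+\bigr]\label{e:plus}\\
&=-\sum_{A,j}\kappa_{n,A}\,\E\bigl[(h(W)-h(W_j))\,(D_{A,j})_-\bigr].\label{e:minus}
\end{align}
\end{lemma}

\begin{proof}
All the factors are square-integrable. Since $f(X')$ is centred and independent of $W$, relation \eqref{e:tele} gives
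\[
\E[Wh(W)]=\sum_{A,j}\kappa_{n,A}\Bigl(\E[h(W)(D_{A,j})_+]-\E[h(W)(D_{A,j})_-]\Bigr).
\]
Exchanging $X_j$ and $X_j'$ preserves the law of $(X,X')$, turns $W$ into $W_j$, and changes the sign of $D_{A,j}$. Hence $\E[h(W)(D_{A,j})_\mp]=\E[h(W_j)(D_{A,j})_\pm]$. Substituting this in the second expectation above yields \eqref{e:plus}, and substituting it in the first yields \eqref{e:minus}.
\end{proof}

\begin{remark}\label{r:credit}
The interpolation \eqref{e:tele} and the average of \eqref{e:plus} and \eqref{e:minus} are due to Chatterjee \cite[Lemma 2.3]{Cha08}. The description of the weights by orderings is familiar from the Shapley value. Using exchangeability to keep one sign of an increment is a standard device for concentration inequalities \cite{BLM}. It is also part of step (iii) of Shao and Zhang, and our use of convexity in Section 4 is the counterpart of their use of monotonicity.
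\end{remark}

\section{Stein's identity and a maximum principle}

In this section $W$ need not be a function of independent variables.

\begin{proposition}\label{p:max}
Let $W$ be a real random variable with $\E W=0$ and $\E W^2=1$. Suppose that, for some $a,b\geqslant0$,
\[
-b\leqslant\varepsilon(s):=\E[W(W-s)_+]-\P(W>s)\leqslant a\qquad\text{for all }s\in\R.
\]
Then $d_K(W,N)\leqslant a+b$.
\end{proposition}

\begin{proof}
Set
\[
u_0(s)=\P(W>s)-\P(N>s),\qquad u_k(s)=\E(W-s)_+^k-\E(N-s)_+^k\quad(k=1,2).
\]
By Fubini's theorem, $u_1(s)=\int_s^\infty u_0$ and $u_2(s)=2\int_s^\infty u_1$. As $u_0$ is bounded and right-continuous, $u_1$ is Lipschitz with right derivative $-u_0$, and $u_2'=-2u_1$. An integration by parts gives $\E[N(N-s)_+]=\P(N>s)$. Since $w(w-s)_+=(w-s)_+^2+s(w-s)_+$, it follows that
\begin{equation}\label{e:ode}
u_2(s)+s\,u_1(s)=u_0(s)+\varepsilon(s),\qquad s\in\R.
\end{equation}

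\noindent{\it Step 1: $u_2\leqslant a$.} By dominated convergence, $u_2$ tends to $0$ at $+\infty$. The same holds at $-\infty$, because $\E(W-s)^2=\E(N-s)^2$ implies $u_2(s)=\E(N-s)_-^2-\E(W-s)_-^2$. So either $u_2\leqslant0$ everywhere, or $u_2$ attains its maximum at some point $s$. At that point $u_2'=-2u_1$ vanishes, and its right derivative $2u_0$ is non-positive. Then \eqref{e:ode} gives $u_2(s)\leqslant\varepsilon(s)\leqslant a$.

\smallskip

\noindent{\it Step 2: $u_0+\varepsilon\leqslant a$.} The function $q(s)=s\,(u_2(s)+su_1(s)-a)$ is locally Lipschitz, and $q'=u_2-a-s^2u_0$ almost everywhere. By \eqref{e:ode}, we also have $q=s\,(u_0+\varepsilon-a)$. Therefore
\[
q'+sq=(u_2-a)+s^2(\varepsilon-a)\leqslant0\qquad\text{almost everywhere}.
\]
Thus $e^{s^2/2}q(s)$ is non-increasing. It vanishes at $0$, so $u_0(s)+\varepsilon(s)-a=q(s)/s\leqslant0$ for $s\neq0$. For $s=0$, use \eqref{e:ode} and Step 1.

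\smallskip

We conclude that $u_0\leqslant a-\varepsilon\leqslant a+b$. The relations between $u_0,u_1,u_2$ and $\varepsilon$ are linear, so both steps apply to $-u_0,-u_1,-u_2$ and $-\varepsilon$, with $a$ and $b$ exchanged. This gives $-u_0\leqslant a+b$.
\end{proof}

\begin{remark}\label{r:zero}
Measuring non-normality by the failure of Gaussian integration by parts is Stein's idea, and $\E[W(W-s)_+]$ is the tail of the zero-bias distribution of Goldstein and Reinert \cite{GR}. Step 1 is the usual maximum principle for a second order differential equation, and the $u_k$ are the iterated tail integrals used in the theory of Zolotarev's metrics. The statement of Proposition \ref{p:max} could also be extracted from the properties of $g_t$ in step (i) of the Introduction. The point of the proof above, which we have not seen elsewhere, is that none of them is needed.
\end{remark}

\section{Berry-Esseen bounds in the Kolmogorov distance}

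We return to the setting of Section \ref{ss:diff}. The variables $T$ of \cite{Cha08} and $T'$ of \cite{LP} are
\[
T=\frac12\sum_{A,j}\kappa_{n,A}\,D_jD_{A,j},\qquad T'=\frac12\sum_{A,j}\kappa_{n,A}\,D_j|D_{A,j}|.
\]
They are integrable, and
\begin{equation}\label{e:tpm}
T+T'=\sum_{A,j}\kappa_{n,A}\,D_j(D_{A,j})_+,\qquad T-T'=-\sum_{A,j}\kappa_{n,A}\,D_j(D_{A,j})_-.
\end{equation}
In the next statement, $\Gamma$ is given by \eqref{e:gamma}, and the bounds may take the value $+\infty$. Inequalities \eqref{e:lp1} and \eqref{e:lp2} are exactly those of \cite[Theorem 4.2]{LP}.

\begin{theorem}\label{t:main}
Suppose that $W=f(X)$ is centred, with variance $\sigma^2\in(0,\infty)$. Put $U=\sigma^{-2}\E(T|X)-1$ and $V=\sigma^{-2}\E(T'|X)$. Then
\begin{equation}\label{e:main}
d_K(\sigma^{-1}W,N)\leqslant\E\max(|U|,|V|)\leqslant\Gamma.
\end{equation}
In particular,
\begin{align}
d_K(\sigma^{-1}W,N)&\leqslant\Gamma+\frac{1}{4\sigma^4}\sum_{A,j}\kappa_{n,A}\,\E\bigl|WD_j^2D_{A,j}\bigr|+\frac{\sqrt{2\pi}}{16\sigma^3}\sum_{j=1}^n\E|D_j|^3\label{e:lp1}\\
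&\leqslant\Gamma+\frac{1}{4\sigma^3}\sum_{j=1}^n\sqrt{\E|D_j|^6}+\frac{\sqrt{2\pi}}{16\sigma^3}\sum_{j=1}^n\E|D_j|^3.\label{e:lp2}
\end{align}
\end{theorem}

\begin{proof}
Replacing $f$ by $f/\sigma$, we may take $\sigma=1$. Lemma \ref{l:cov} with $h(w)=w$, together with \eqref{e:tpm}, gives $\E(T\pm T')=1$. Hence $U$ and $V$ are centred.

Now fix $s\in\R$ and take $h(w)=(w-s)_+$. By convexity,
\[
h(W)-h(W_j)\leqslant\one_{\{W>s\}}D_j.
\]
Inserting this in \eqref{e:plus} and in \eqref{e:minus}, and using \eqref{e:tpm}, we obtain
\[
\E[\one_{\{W>s\}}(T-T')]\leqslant\E[W(W-s)_+]\leqslant\E[\one_{\{W>s\}}(T+T')].
\]
Subtracting $\P(W>s)$ and conditioning on $X$ gives
\[
-\E(U-V)_-\leqslant\varepsilon(s)\leqslant\E(U+V)_+.
\]
As $U\pm V$ are centred, Proposition \ref{p:max} yields
\[
d_K(W,N)\leqslant\tfrac12\E|U+V|+\tfrac12\E|U-V|=\E\max(|U|,|V|).
\]
The right-hand side is at most $\sqrt{\E U^2}+\sqrt{\E V^2}=\Gamma$, which proves \eqref{e:main}.

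Inequality \eqref{e:lp1} follows because its additional terms are non-negative. Finally, exchanging $X_i$ and $X_i'$ for all $i\in A$ shows that $D_{A,j}$ has the law of $D_j$. H\"older's inequality with exponents $2,3,6$ then gives $\E|WD_j^2D_{A,j}|\leqslant\sqrt{\E|D_j|^6}$, and \eqref{e:lp2} follows from the second relation in \eqref{e:tele}.
\end{proof}

\begin{remark}
The conditioning is used only to take $\one_{\{W>s\}}$ out of a conditional expectation. The theorem therefore remains true when one conditions on $W$ instead of $X$.
\end{remark}

\begin{example}
Let $W=n^{-1/2}(X_1+\dots+X_n)$, where the $X_i$ are i.i.d. and centred, with unit variance and $m_4=\E X_1^4<\infty$. Here $D_{A,j}=D_j=n^{-1/2}(X_j-X_j')$, so that
\[
T\pm T'=\frac1n\sum_{j=1}^n(X_j-X_j')_\pm^2.
\]
The summands are independent, each with variance $\frac12\E(X_1-X_1')^4-1=m_4+2$. Hence $\E|U\pm V|\leqslant\sqrt{(m_4+2)/n}$, and \eqref{e:main} gives
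\[
d_K(W,N)\leqslant\sqrt{\frac{m_4+2}{n}}.
\]
\end{example}

\end{document}
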